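\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{caption}

\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\mathrm{w}}
\newcommand{\ps}{{\perp_s}}

\title[Constructive quantum codes beyond the Calderbank--Shor bound]{Constructive quantum codes beyond the Calderbank--Shor bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct stabilizer codes from subfield-subcodes of evaluation codes. For all $n$ and $d$ with $n/d$ large, we obtain in deterministic polynomial time a binary $[[n,k,\geq d]]$ code, decodable in polynomial time, with
\[
n-k\leq \tfrac43\, d\log_2 (n/d)+O(d\log\log (n/d)).
\]
The leading constant is $10/3$ for the constructive codes of Ashikhmin, Litsyn and Tsfasman. It is $2$ in the non-constructive bound of Calderbank and Shor for CSS codes, $3/2$ in the non-constructive bound for Steane's enlargement, and $1$ in the quantum Gilbert--Varshamov bound. At high rates, our construction exceeds the Calderbank--Shor bound over every finite field. A second constructive family of binary codes exceeds it at all relative distances between $0.091$ and $0.129$.
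\end{abstract}

\maketitle

\section{Introduction}

A quantum computer needs error correction, and stabilizer codes are the main source of quantum codes. Let $q$ be a power of a prime $p$. An $[[n,k,d]]_q$ code encodes $k$ systems of dimension $q$ into $n$ of them and detects all errors on fewer than $d$ positions. Its rate is $R=k/n$ and its relative distance is $\delta=d/n$. For small $q$, the best known long codes come from counting arguments, which give no efficient way to find a code with guaranteed distance or to decode it. We study how close algebraic constructions can come to them.

Identify $\F_{q^2}$ with $\F_q\times \F_q$ and endow it with the alternating form $\langle (a,b),(a',b')\rangle=ab'-a'b$. Summing over the coordinates gives a symplectic form on $\F_{q^2}^n$. We write $\ps$ for the corresponding dual and $\perp$ for the Euclidean dual. The symbol $\wt$ denotes the Hamming weight of a vector, or the least weight of a nonzero vector in a set. We will use the following description of stabilizer codes.

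\begin{teo}\label{stab}\cite{crss98,ak,kkks}
Let $k\geq 1$ and let $S\subset \F_{q^2}^n$ be an $\F_q$-subspace of dimension $n-k$ with $S\subset S^\ps$. Then $S$ defines an $[[n,k,d]]_q$ stabilizer code with $d=\wt(S^\ps\setminus S)$.
\end{teo}

The code is {\it pure to $d$} if $\wt(S^\ps)\geq d$. The CSS construction \cite{cs,steane96} is the case $S=C_2\times C_1^\perp$, where $C_2\subset C_1\subset\F_q^n$ are linear codes; then $S^\ps=C_1\times C_2^\perp$.

Let $H$ be the binary entropy function. The quantum Gilbert--Varshamov bound \cite{crss97} states that there are long binary stabilizer codes with $R\geq 1-H(\delta)-\delta\log_2 3$. For CSS codes, Calderbank and Shor \cite{cs} proved the bound
\begin{equation}\label{eq:cs}
R\geq 1-2H(\delta).
\end{equation}
Its analogue over $\F_q$ is $R\geq 1-2H_q(\delta)$, with $H_q$ the $q$-ary entropy function. For Steane's enlargement \cite{steane99}, Cohen, Encheva and Litsyn \cite{cel} proved
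\begin{equation}\label{eq:cel}
R\geq 1-\tfrac32 H(\delta)-\tfrac12\delta\log_2 3 .
\end{equation}
None of these bounds is {\it constructive}, by which we mean attained by codes that can be computed in deterministic time polynomial in the length. Even for classical binary codes, reaching the Gilbert--Varshamov bound constructively is an open problem; a subexponential algorithm appears in \cite{yz}.

At specific lengths, algebraic codes are often better than these bounds predict. Galindo, Hernando and Ruano \cite{ghr} obtained many such codes by applying the CSS construction and Steane's enlargement to subfield-subcodes of evaluation codes. Asymptotically, the constructions have been far behind. The first constructive good family is due to Ashikhmin, Litsyn and Tsfasman \cite{alt}. In the form given by Matsumoto \cite{mat}, it satisfies
\[
R\geq 1-\tfrac{10}{3}m\delta-\tfrac{2}{2^m-1},
\]
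where the integer $m$ is a parameter. The best choice of $m$ gives $1-R=(\frac{10}3+o(1))\,\delta\log_2(1/\delta)$ as $\delta\to 0$, and we know of no constructive family with a smaller leading constant. Concatenation gives improvements at lower rates \cite{clx,fujita,ham}.

In this paper we lower the constant $10/3$ to $4/3$. For all small enough $\delta$, our binary codes are therefore better than both (\ref{eq:cs}) and (\ref{eq:cel}). They exist for every large length and can be decoded in polynomial time up to half their designed distance. No CSS code can match them unless the classical binary Gilbert--Varshamov bound can be asymptotically improved. Over $\F_q$, $q>2$, we get the constant $2-2/q^2$, which again beats the Calderbank--Shor bound. We also give a constructive binary family that exceeds (\ref{eq:cs}) at low rates. To our knowledge, these are the first constructive binary families above (\ref{eq:cs}) at a fixed positive relative distance. We do not reach the Gilbert--Varshamov constant $1$.

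The high-rate construction has three ingredients. The first is due to Katsman and Tsfasman \cite{kt} and Wirtz \cite{wirtz}: as for BCH codes, the Frobenius map makes many parity checks of a subfield-subcode of an algebraic geometry code redundant. Over $\F_4$, the alphabet of qubit errors, this alone gives the constant $3/2$. The second is a cubic extension of the curve. It lets us write each symbol of $\F_4$ as three bits of even parity and keep only the checks whose pole order is prime to $6$, with few exceptions. The third is the combination of an entanglement-assisted code \cite{bdh} with an ordinary one, due to Lai and Brun \cite{lb}. It removes the requirement that the classical code contain its dual, and at high rates its cost is of lower order.

The paper is organized as follows. Section \ref{sec:comb} recalls the combination construction. Section \ref{sec:eval} introduces our evaluation codes and the cubic extension, and Section \ref{sec:sub} bounds the redundancy of their subfield-subcodes. The main result, Theorem \ref{main}, is proved in Section \ref{sec:quantum} and compared with earlier bounds in Table \ref{tab:high}. Section \ref{sec:low} treats low rates.

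Throughout, $q$ is fixed, and implied constants and polynomial time bounds may depend on it. Logarithms without a subscript are binary.

\section{Codes that do not contain their duals}\label{sec:comb}

An {\it $(n,r,d)$ check map} is an $\F_q$-linear map $\sigma:\F_{q^2}^n\to\F_q^r$ whose kernel contains no nonzero vector of weight less than $d$. It is {\it decodable} if every $e$ with $\wt(e)\leq (d-1)/2$ can be computed from $\sigma(e)$ in polynomial time. Likewise, a stabilizer code $S$ which is pure to $d$ is {\it decodable} if every such $e$ can be computed in polynomial time from its syndrome, that is, from the values $\langle s,e\rangle$ for $s$ in a basis of $S$. Both notions refer, as usual, to families.

The next result is the construction of \cite{lb} in the language of Theorem \ref{stab}. We include the short proof.

\begin{teo}\label{comb}
Let $\sigma$ be an $(n,r,d)$ check map, and let $S'$ define an $[[n',k']]_q$ code which is pure to $d$, with $k'>r$. Then one can compute in polynomial time an $[[n+n',k]]_q$ code, pure to $d$, with
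\[
(n+n')-k\leq r+(n'-k').
\]
It is decodable if $\sigma$ and $S'$ are.
\end{teo}

\begin{proof}
Set $W=(\ker\sigma)^\ps$, so that $\dim W\leq r$. Write $W$ as the orthogonal sum of its radical and of planes spanned by pairs $u_i,v_i$ with $\langle u_i,v_i\rangle=1$. The space $S'^\ps$ contains $k'>r$ mutually orthogonal pairs $a_i,b_i$ with $\langle a_i,b_i\rangle=1$. Define a linear map $\varphi:W\to S'^\ps$ by $\varphi(u_i)=a_i$, $\varphi(v_i)=-b_i$ and $\varphi=0$ on the radical. Then $\langle\varphi(u),\varphi(v)\rangle=-\langle u,v\rangle$ for $u,v\in W$. Hence
\[
S=\{(u,\varphi(u)+s)\;|\; u\in W,\ s\in S'\}
\]
satisfies $S\subset S^\ps$. Its dimension is $\dim W+n'-k'$.

Let $(e,e')\in S^\ps$ have weight less than $d$. Taking $u=0$ shows that $e'\in S'^\ps$, so $e'=0$. Then $e\in W^\ps=\ker\sigma$, so $e=0$.

For decoding, the syndrome of an error $(e,e')$ determines that of $e'$ with respect to $S'$, from which we recover $e'$. Subtracting $\langle\varphi(u),e'\rangle$, we obtain $\langle u,e\rangle$ for all $u\in W$. This gives $\sigma(e)$, and then $e$.
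\end{proof}

\section{Some evaluation codes and their duals}\label{sec:eval}

\subsection{One-point algebras}
The material in this subsection is standard \cite{hlp}. We give proofs because our algebras need not be integrally closed.

Let $P_\infty$ be a rational place of a function field over $\F_Q$. Let $\mathcal R$ be an $\F_Q$-subalgebra of the field, consisting of functions without poles outside $P_\infty$. Denote by $\rho(f)$ the pole order of $f\neq 0$ at $P_\infty$, and set $\Lambda=\rho(\mathcal R\setminus\{0\})$. Assume that exactly $g<\infty$ nonnegative integers, the {\it gaps}, lie outside $\Lambda$. Let $P_1,\ldots,P_n$ be further rational places, any two of which are separated by a function in $\mathcal R$. We say that $\mathcal R$ is a {\it one-point algebra with $g$ gaps and $n$ points}. By the Chinese remainder theorem, the map $\ev:\mathcal R\to\F_Q^n$, $\ev(f)=(f(P_1),\ldots,f(P_n))$, is onto.

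Set $\mathcal R_v=\{0\}\cup\{f\;|\;\rho(f)\leq v\}$ and $E_v=\ev(\mathcal R_v)$. For any choice of functions $h_\lambda\in\mathcal R$ with $\rho(h_\lambda)=\lambda$, $\lambda\in\Lambda$, those with $\lambda\leq v$ form a basis of $\mathcal R_v$. Thus, for $v\geq 0$,
\begin{equation}\label{eq:dim}
v+1-g\leq\dim \mathcal R_v\leq v+1 .
\end{equation}
A nonzero function in $\mathcal R_v$ has at most $v$ zeros. So, for $v<n$, the map $\ev$ is injective on $\mathcal R_v$ and $\wt(E_v)\geq n-v$.

\begin{lem}\label{interp}
If $v\geq w+2g-1$, then $E_v^\perp$ contains no nonzero vector of weight at most $w$.
\end{lem}

\begin{proof}
It suffices to show that $\mathcal R_v$ interpolates arbitrary values at any $w$ of the points. Let $J$ be the ideal of the functions vanishing at them and set $\Delta=\Lambda\setminus\rho(J\setminus\{0\})$. The classes of the $h_\lambda$, $\lambda\in\Delta$, form a basis of $\mathcal R/J\cong\F_Q^w$, so $\Delta$ has $w$ elements. Let $\lambda\in\Delta$. At least $\lambda+1-2g$ integers $a$ satisfy $a\in\Lambda$ and $\lambda-a\in\Lambda$. All of them belong to $\Delta$, because $J$ is an ideal. Hence $\lambda\leq w+2g-1\leq v$, and $\mathcal R_v+J=\mathcal R$.
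\end{proof}

For $e\in\F_Q^n$ and $f\in\mathcal R$, write
\[
s_e(f)=\sum_{i=1}^n e_if(P_i).
\]
In the next statement we assume that generator matrices of the codes $E_u$ involved are given.

\begin{pro}\label{decode}
Let $w\geq 1$ and let $e\in\F_Q^n$ satisfy $\wt(e)\leq w/2$.
\begin{enumerate}
\item If $v=w+3g-1$, then $\wt(E_v^\perp)>w$, and $e$ can be computed in polynomial time from the restriction of $s_e$ to $\mathcal R_v$.
\item If $v'=n-w-g-1\geq 0$, then $\wt(E_{v'})>w$, and $e$ can be computed in polynomial time from the coset $e+E_{v'}$.
\end{enumerate}
\end{pro}

\begin{proof}
The bounds on the weights follow from Lemma \ref{interp} and the remarks before it. Set $t=\lfloor w/2\rfloor$ and let $L$ be the space of the functions in $\mathcal R_{t+g}$ which vanish on the support of $e$. By (\ref{eq:dim}), $L\neq 0$. We denote the componentwise product by $*$.

In case (1), the vector $\ev(f)*e$ has weight at most $t$. By Lemma \ref{interp}, a function $f\in\mathcal R_{t+g}$ lies in $L$ if and only if $s_e(fh)=0$ for all $h\in\mathcal R_{t+2g-1}$. These products lie in $\mathcal R_v$, so $L$ is the solution space of a known linear system.

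In case (2), pick $z\in e+E_{v'}$. For $f\in \mathcal R_{t+g}$, the vectors $\ev(f)*z$ and $\ev(f)*e$ are congruent modulo $E_{v'+t+g}$. This code has minimum weight at least $w+1-t>t$. Hence $f\in L$ if and only if $\ev(f)*z\in E_{v'+t+g}$, which is again a known linear system.

In both cases, the zeros of a nonzero $f\in L$ give a set of at most $t+g$ positions containing the support of $e$. Neither $E_v^\perp$ (by Lemma \ref{interp}) nor $E_{v'}$ has a nonzero vector of weight at most $t+g$. So $e$ is the only vector supported on that set which agrees with the data, and it is found by linear algebra.
\end{proof}

\subsection{The Garcia--Stichtenoth tower}
Let $\ell\geq 7$ be a power of $p$ and set $Q=\ell^2$. The tower in \cite{gs} is given by $F_1=\F_Q(x_1)$ and $F_{j+1}=F_j(x_{j+1})$, where
\[
x_{j+1}^\ell+x_{j+1}=\frac{x_j^\ell}{x_j^{\ell-1}+1}.
\]
Each step is a Galois extension of degree $\ell$, and the genus of $F_j$ is less than $\ell^j$. The pole $P_\infty$ of $x=x_1$ is totally ramified. The $\ell^2-\ell$ places $x=a$ with $a\in\F_Q$ and $a^\ell+a\neq0$ split completely. By \cite{shum}, generator matrices of the one-point codes on $F_j$, evaluated at all the places above these, can be computed in time polynomial in their length. In order to reach every length, we also use intermediate fields.

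\begin{pro}\label{tower}
Let $D\geq 1$ be a power of $p$ and set $N=(\ell^2-\ell)D$. There is an extension $F$ of $\F_Q(x)$ of degree $D$ and genus $g\leq \ell D$ in which the pole of $x$ is totally ramified and the places $x=a$, $a^\ell+a\neq 0$, split completely. The functions in $F$ without poles outside $P_\infty$ form a one-point algebra with $g$ gaps and $N$ points. Its codes $E_v$, $v<N$, can be computed in time polynomial in $N$.
\end{pro}

\begin{proof}
Choose $j\geq 1$ with $\ell^{j-1}\leq D<\ell^j$. Let $F$ be the fixed field of a subgroup $U$ of order $\ell^j/D$ of the Galois group of $F_{j+1}/F_j$. The Hurwitz formula gives $|U|(g-1)<\ell^{j+1}$, so $g\leq\ell D$. The ramification and splitting are inherited from $F_{j+1}$, and there are $g$ gaps by the Weierstrass gap theorem. For $v<N$, evaluation is injective on the functions in $F_{j+1}$ with no pole other than one of order at most $v|U|$ at infinity. The code $E_v$ is therefore obtained from the corresponding code on $F_{j+1}$ by taking the words which are constant on the orbits of $U$.
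\end{proof}

The chain of codes $E_v$ determines the elements $\lambda<N$ of $\Lambda$ and suitable vectors $\ev(h_\lambda)$.

\begin{cor}\label{anyn}
For every $n$, there is a one-point algebra over $\F_{\ell^2}$ with $n$ points and $g\leq pn/(\ell-1)$ gaps. Its codes $E_v$, $v<n$, can be computed in time polynomial in $n$ and $\ell$.
\end{cor}

\begin{proof}
Take the least $D$ with $(\ell^2-\ell)D\geq n$ and keep $n$ points. If $D=1$, then $g=0$. Otherwise, $(\ell^2-\ell)D<pn$.
\end{proof}

\subsection{A cubic extension}
For binary quantum codes we need an algebra whose points come in triples.

\begin{pro}\label{cubic}
Let $\ell\geq 16$ be a power of $2$ and let $n\geq 1$. There is a one-point algebra $\mathcal R'$ over $\F_{\ell^2}$, with $g'\leq 32n/\ell$ gaps and $3n$ points $P_{i,j}$, $1\leq i\leq n$, $0\leq j\leq 2$, which has the following property. Every pole order divisible by $3$ is attained by a function $h\in\mathcal R'$ such that
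\begin{equation}\label{eq:const}
h(P_{i,0})=h(P_{i,1})=h(P_{i,2})\quad\text{for all } i .
\end{equation}
The pole orders less than $3n$, and the evaluations of functions attaining them, subject to (\ref{eq:const}) for multiples of $3$, can be computed in time polynomial in $n$ and $\ell$.
\end{pro}

\begin{proof}
In characteristic $2$, the condition $a^\ell+a\neq 0$ means that $a\notin\F_\ell$. Since $3$ divides $\ell^2-1$, the number of cubes in $\F_{\ell^2}\setminus\F_\ell$ is at least
\[
\frac{\ell^2-1}{3}-(\ell-1)\geq\frac{\ell^2}4 .
\]
Let $D$ be the least power of $2$ with $D\ell^2/4\geq n$. Let $F$, $\mathcal R$, $\Lambda$ and $g$ be given by Proposition \ref{tower}, and choose $n$ points $P_i$ at which $x$ is a nonzero cube.

Consider $F(y)$, where $y^3=x$. The pole order $D$ of $x$ is prime to $3$, so this extension has degree $3$ and is totally ramified at $P_\infty$. There, $y$ has pole order $D$, and $f\in\mathcal R$ has pole order $3\rho(f)$. Each $P_i$ splits into three rational places $P_{i,j}$, which are separated by $y$. Set
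\[
\mathcal R'=\mathcal R\oplus\mathcal Ry\oplus\mathcal Ry^2 .
\]
This is an algebra because $x\in\mathcal R$, and it separates all the $P_{i,j}$. The pole orders of the three summands lie in different classes modulo $3$. Hence the set of pole orders of $\mathcal R'$ is
\[
\Lambda'=3\Lambda\cup(3\Lambda+D)\cup(3\Lambda+2D),
\]
and they are attained by the functions $h_\lambda$, $h_\lambda y$ and $h_\lambda y^2$. This gives the last assertion. The multiples of $3$ are attained in $\mathcal R$, where (\ref{eq:const}) holds.

The number of gaps is $g'=3g+\lfloor D/3\rfloor+\lfloor 2D/3\rfloor=3g+D-1$. It is zero if $D=1$. Otherwise $D<8n/\ell^2$, and $g'\leq4\ell D<32n/\ell$.
\end{proof}

\section{Subfield-subcodes}\label{sec:sub}

We now restrict the codes $E_v^\perp$ to vectors over a small field and count the checks that are still needed. Define
\[
c_2=\frac43,\qquad c_q=2-\frac{2}{q^2}\quad\text{for } q>2 .
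\]

\begin{teo}\label{classical}
Let $d\geq 2$ and assume that $\kappa=n/d$ exceeds a suitable constant depending only on $q$. Then one can compute, in time polynomial in $n$, a decodable $(n,r,d)$ check map with
\[
r\leq c_q\,d\log_q\kappa+O(d\log\log\kappa).
\]
\end{teo}

\begin{proof}
Let $\ell$ be the least power of $q$ with $\ell\geq\kappa\log\kappa$, and set $Q=\ell^2$. Then $\ell=O(n\log n)$, $\F_{q^2}\subset\F_Q$, and
\begin{equation}\label{eq:ell}
\log_qQ=2\log_q\kappa+O(\log\log\kappa),\qquad \frac n\ell\,\log_qQ=O(d).
\end{equation}

Firstly, assume that $q>2$. Here we follow the argument of \cite{kt,wirtz}. Take the algebra in Corollary \ref{anyn} and set $w=d-1$ and $v=w+3g-1$. For large $\kappa$, we have $v<n$. Choose the functions $h_\lambda$ recursively, with $h_0=1$ and $h_{q^2\mu}=h_\mu^{q^2}$ for all nonzero $\mu\in\Lambda$. Let $\Gamma$ be the set of the remaining $\lambda\in\Lambda$ with $\lambda\leq v$. For $e\in\F_{q^2}^n$, define
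\[
\sigma(e)=\bigl(s_e(1),(s_e(h_\lambda))_{\lambda\in\Gamma}\bigr)\in\F_{q^2}\times\F_Q^{\Gamma}.
\]
Since $s_e(h^{q^2})=s_e(h)^{q^2}$, the vector $\sigma(e)$ determines $s_e$ on $\mathcal R_v$, and $\sigma(e)=0$ implies $e\in E_v^\perp$. By Proposition \ref{decode}, $\sigma$ is a decodable $(n,r,d)$ check map with $r=2+|\Gamma|\log_qQ$. An element of $\Gamma$ is either not divisible by $q^2$ or equal to $q^2$ times a gap. Thus
\[
|\Gamma|\leq(1-q^{-2})(v+1)+g\leq (1-q^{-2})\,d+4g .
\]
As $g=O(n/\ell)$, the result follows from (\ref{eq:ell}).

Now assume that $q=2$, and take the algebra $\mathcal R'$ in Proposition \ref{cubic}, with set of pole orders $\Lambda'$. Given $e\in\F_4^n$, replace each coordinate $e_i=(a,b)\in\F_2\times\F_2$ by the three bits $a$, $b$ and $a+b$, placed at $P_{i,0}$, $P_{i,1}$ and $P_{i,2}$. The resulting vector $\tilde e\in\F_2^{3n}$ depends linearly on $e$, and
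\[
\wt(\tilde e)=2\,\wt(e).
\]
Set $w=2d-2$ and $v=w+3g'-1$. For large $\kappa$, we have $v<3n$. Choose the functions $h_\lambda$, for $\lambda\in\Lambda'$ and $\lambda\leq v$, recursively as follows.
\begin{enumerate}
\item If $3$ divides $\lambda$, take $h_\lambda$ satisfying (\ref{eq:const}). Each triple of bits adds up to zero, so $s_{\tilde e}(h_\lambda)=0$.
\item If $3$ does not divide $\lambda$ and $\lambda=2\mu$ with $\mu\in\Lambda'$, take $h_\lambda=h_\mu^2$. The vector $\tilde e$ is binary, so $s_{\tilde e}(h_\lambda)=s_{\tilde e}(h_\mu)^2$.
\item Otherwise, take any $h_\lambda$. Let $\Gamma$ be the set of these values $\lambda$.
\end{enumerate}
Define $\sigma(e)=(s_{\tilde e}(h_\lambda))_{\lambda\in\Gamma}$. By induction on $\lambda$, this vector determines $s_{\tilde e}$ on $\mathcal R'_v$, and $s_{\tilde e}$ vanishes there if $\sigma(e)=0$. If $\wt(e)<d$, then $\wt(\tilde e)\leq w$; and if $\wt(e)\leq(d-1)/2$, then $\wt(\tilde e)\leq w/2$. By Proposition \ref{decode}, $\sigma$ is a decodable $(n,r,d)$ check map with $r=|\Gamma|\log_2Q$.

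An element of $\Gamma$ is either prime to $6$ or equal to twice a gap. At most $(v+2)/3$ integers in $[1,v]$ are prime to $6$. Therefore
\[
|\Gamma|\leq\frac{v+2}3+g'\leq\frac23\,d+2g'\leq\frac23\,d+\frac{64n}{\ell},
\]
and (\ref{eq:ell}) concludes the proof.
\end{proof}

\section{Quantum stabilizer codes}\label{sec:quantum}

To apply Theorem \ref{comb} we need an auxiliary stabilizer code. Its leading constant is unimportant, so an expanded algebraic geometry code, as in \cite{alt}, is enough.

\begin{lem}\label{aux}
For all $r\geq 1$ and $d\geq 2$, one can compute in time polynomial in $r+d$ a decodable $[[n',k']]_q$ code, pure to $d$, such that
\[
k'>r,\qquad n'=m(r+7d),\qquad n'-k'\leq 7md,
\]
where $m=O(\log(7+r/d))$.
\end{lem}

\begin{proof}
Set $N=r+7d$, let $\ell$ be the least power of $q$ with $\ell\geq1+pN/d$, and write $\ell^2=q^m$. Corollary \ref{anyn} gives an algebra with $N$ points and $g\leq d$ gaps. Apply Proposition \ref{decode} with $w=d-1$. We have
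\[
v=d+3g-2\leq N-d-g=v',
\]
so $E_v\subset E_{v'}$. By (\ref{eq:dim}), the number $K=\dim E_{v'}-\dim E_v$ satisfies $K>N-2d-5g\geq r$.

Expand the coordinates in a basis of $\F_{q^m}$ over $\F_q$, and let $C_2\subset C_1\subset\F_q^{mN}$ be the images of $E_v\subset E_{v'}$. Then $C_2^\perp$ is the expansion of $E_v^\perp$ in the dual basis. The CSS construction gives an $[[mN,mK]]_q$ code. The weight of a vector is at most that of its expansion, so Proposition \ref{decode} shows that this code is pure to $d$ and decodable.
\end{proof}

We can now prove our main result.

\begin{teo}\label{main}
For every prime power $q$, there is a constant $\kappa_0$ with the following property. Given integers $d\geq2$ and $n\geq\kappa_0d$, one can compute in deterministic time polynomial in $n$ an $[[n,k,\geq d]]_q$ stabilizer code, pure to $d$, such that
\[
n-k\leq c_q\,d\log_q\frac nd+O\Bigl(d\log\log\frac nd\Bigr),
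\]
where $c_2=4/3$ and $c_q=2-2/q^2$ for $q>2$. Every error of weight at most $(d-1)/2$ can be computed from its syndrome in polynomial time.
\end{teo}

\begin{proof}
Set $\kappa=n/d$ and let $\sigma$ be the $(n,r,d)$ check map in Theorem \ref{classical}. Since $r=O(d\log\kappa)$, the code in Lemma \ref{aux} satisfies
\[
n'-k'=O(d\log\log\kappa),\qquad n'=O(d\log\kappa\,\log\log\kappa).
\]
In particular, $n'<n$ if $\kappa_0$ is large enough. Restricting $\sigma$ to the vectors supported on the first $n-n'$ positions gives a decodable $(n-n',r,d)$ check map. Theorem \ref{comb} provides a decodable code of length $n$, pure to $d$, with $n-k\leq r+n'-k'$.
\end{proof}

\begin{cor}\label{asym}
For every $q$, there is $\delta_0>0$ such that, for $0<\delta<\delta_0$, there is a constructive family of $q$-ary stabilizer codes of all large lengths, with relative distance at least $\delta$ and rate
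\[
R\geq1-c_q\,\delta\log_q\frac1\delta-O\Bigl(\delta\log\log\frac1\delta\Bigr).
\]
This bound is larger than $1-2H_q(\delta)$. For $q=2$, it is also larger than the bound (\ref{eq:cel}).
\end{cor}

\begin{proof}
Take $d=\lceil\delta n\rceil$ in Theorem \ref{main}. For the comparisons, note that $H_q(\delta)=\delta\log_q(1/\delta)+O(\delta)$, that $c_q<2$, and that $c_2<3/2$.
\end{proof}

Table \ref{tab:high} lists, for binary codes, the constant $c$ for which each bound has the form $1-R=(c+o(1))\,\delta\log_2(1/\delta)$ as $\delta\to0$. The comparison is asymptotic. We have not optimized the error term, and the value of $\delta_0$ given by the proof is extremely small.

\begin{center}
\begin{tabular}{||l|c|c||}
\hline\hline
Bound & $c$ & Constructive\\
\hline\hline
Ashikhmin--Litsyn--Tsfasman, Matsumoto \cite{alt,mat} & $10/3$ & yes\\
\hline
Calderbank--Shor, CSS codes \cite{cs} & $2$ & no\\
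\hline
Cohen--Encheva--Litsyn, enlarged codes \cite{cel} & $3/2$ & no\\
\hline
Corollary \ref{asym} & $4/3$ & yes\\
\hline
Quantum Gilbert--Varshamov \cite{crss97} & $1$ & no\\
\hline\hline
\end{tabular}
\captionof{table}{Binary stabilizer codes of high rate}\label{tab:high}
\end{center}

\begin{rem}{\rm
Binary CSS codes, pure or not, cannot have the parameters in Corollary \ref{asym} for small $\delta$ unless the classical Gilbert--Varshamov bound can be asymptotically improved. This follows from a known shortening argument (see \cite{sk}). Let $C_2\subset C_1$ give an $[[n,k,d]]_2$ code. Replacing the pair by $C_1^\perp\subset C_2^\perp$ if necessary, we may assume that $n-\dim C_1\leq(n-k)/2$. The words of $C_1$ which vanish on an information set of $C_2$ form a complement of $C_2$ in $C_1$. Deleting those positions gives a binary linear code of dimension $k$, distance at least $d$ and redundancy at most $(n-k)/2$. With the parameters in Corollary \ref{asym}, it would have relative distance at least $\delta$ and rate at least $1-(\frac23+o(1))H(\delta)$.
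}\end{rem}

\section{Quantum stabilizer codes of low rate over $\F_2$}\label{sec:low}

The bound (\ref{eq:cs}) vanishes at $\delta\approx0.110$. In this section we go past that value by concatenation, in the spirit of \cite{clx,fujita,ham,gsz}. The gain comes from an inner code in which one of the two types of logical error has a much larger weight than the other.

The nonzero cyclotomic sets modulo $17$ with respect to $4$ are
\[
\begin{array}{ll}
\mathfrak I_1=\{1,4,13,16\},&\mathfrak I_2=\{2,8,9,15\},\\
\mathfrak I_3=\{3,5,12,14\},&\mathfrak I_6=\{6,7,10,11\}.
\end{array}
\]
Let $A\supset B$ be the cyclic codes of length $17$ over $\F_4$ with defining sets $\mathfrak I_6$ and $\mathfrak I_2\cup\mathfrak I_6$. They have dimensions $13$ and $9$, and they give the known $[[17,9,4]]_2$ and $[[17,1,7]]_2$ codes \cite{crss98}. Indeed, $\mathfrak I_6=\{6,7\}+\{0,4\}$, so $\wt(A)\geq4$ by the Hartmann--Tzeng bound \cite{ht}. The set $\mathfrak I_2\cup\mathfrak I_6$ contains $6,7,\ldots,11$, so $\wt(B)\geq7$ by the BCH bound.

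For $\F_4$-linear codes, the symplectic dual is the Hermitian one. If a cyclic code has defining set $Z$, the defining set of this dual is the complement of $-2Z$. Since $-2(\mathfrak I_2\cup\mathfrak I_6)=\mathfrak I_1\cup\mathfrak I_3$, we get
\[
A^\ps\subset B^\ps\subset B\subset A ,
\]
with dimensions $8$, $16$, $18$ and $26$ over $\F_2$.

\begin{teo}\label{low}
For $0<\delta<364/2805=0.1297\ldots$, there is a constructive family of binary stabilizer codes of unbounded length, with relative distance at least $\delta$ and rate
\[
R\geq\frac{104}{255}-\frac{22}{7}\,\delta .
\]
This bound is larger than $1-2H(\delta)$ when $\delta\geq0.091$.
\end{teo}

\begin{proof}
Pick $u\in B\setminus B^\ps$ and set $M=B^\ps+\F_2u$ and $S_0=A^\ps+\F_2u$. Then $M=M^\ps\subset B$ has dimension $17$, the subspace $S_0\subset M$ has dimension $9$, and $S_0^\ps\subset A$. Choose a basis $z_1,\ldots,z_{17}$ of $M$ whose last nine vectors span $S_0$. Complete it to a symplectic basis of $\F_4^{17}$ with mutually orthogonal vectors $x_1,\ldots,x_{17}$. The vectors $x_1,\ldots,x_8$ lie in $S_0^\ps\subset A$. Using a pair of dual bases of $\F_{256}$ over $\F_2$, define $\F_2$-linear isomorphisms $\xi$ and $\zeta$ from $\F_{256}$ onto the spans of $x_1,\ldots,x_8$ and of $z_1,\ldots,z_8$, such that $\langle\xi(a),\zeta(b)\rangle$ is the trace of $ab$. We apply them to vectors componentwise.

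Given linear codes $C_2\subset C_1\subset\F_{256}^N$, set
\[
S=S_0^N\oplus\xi(C_2)\oplus\zeta(C_1^\perp)\subset\F_4^{17N}.
\]
Orthogonality and a count of dimensions show that
\[
S^\ps=S_0^N\oplus\xi(C_1)\oplus\zeta(C_2^\perp)\supset S .
\]
We obtain a code with $n=17N$ and $k=8(\dim C_1-\dim C_2)$. Consider a vector $s+\xi(a)+\zeta(b)\in S^\ps\setminus S$. If $a\neq0$, at least $\wt(C_1)$ of its $N$ blocks are nonzero words of $A$. If $a=0$, then $b\neq0$, and at least $\wt(C_2^\perp)$ blocks are nonzero words of $B$. So the distance is at least
\[
\min\{4\,\wt(C_1),\ 7\,\wt(C_2^\perp)\}.
\]

Now apply Proposition \ref{tower} with $\ell=16$, so that $N=240D$ and $g\leq N/15$. Set $d_1=\lceil\delta n/4\rceil$, $d_2=\lceil\delta n/7\rceil$, $v'=N-d_1$ and $v=d_2+2g-2$. Then
\[
v'-v\geq\frac{13}{15}N-\frac{11}{28}\,\delta n=\frac n8\Bigl(\frac{104}{255}-\frac{22}7\,\delta\Bigr)>0 .
\]
Take $C_1=E_{v'}$ and $C_2=E_v$. We have $\wt(C_1)\geq d_1$, and $\wt(C_2^\perp)\geq d_2$ by Lemma \ref{interp}, so the distance is at least $\delta n$. Since $2g-2<v<v'<N$, the Riemann--Roch theorem gives $k=8(v'-v)$.

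Finally, our bound is linear in $\delta$ and $1-2H(\delta)$ is convex, so it suffices to compare them at the ends of the interval. At $\delta=0.091$ their values are $0.1218\ldots$ and $0.1204\ldots$, and at $\delta=364/2805$ the first is zero and the second is negative.
\end{proof}

\begin{center}
\begin{tabular}{||c|c|c|c|c|c|c||}
\hline\hline
$\delta$ & $0.091$ & $0.095$ & $0.100$ & $0.110$ & $0.120$ & $0.129$\\
\hline\hline
Theorem \ref{low} & $0.1218$ & $0.1093$ & $0.0936$ & $0.0621$ & $0.0307$ & $0.0024$\\
\hline
$1-2H(\delta)$ & $0.1204$ & $0.0941$ & $0.0620$ & $0.0002$ & $<0$ & $<0$\\
\hline\hline
\end{tabular}
\captionof{table}{Rates of binary stabilizer codes of large relative distance}
\end{center}

\section{Conclusion}

We have given polynomial-time constructions of stabilizer codes that exceed the Calderbank--Shor bound, at high rates over every finite field and at low rates over $\F_2$. At high rates, the binary codes also exceed the existence bound for Steane's enlargement, and their redundancy is within a factor $4/3+o(1)$ of the quantum Gilbert--Varshamov bound. Two questions remain open: whether that factor can be lowered to $1$, and whether a constructive family can exceed (\ref{eq:cs}) at every rate.

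\begin{thebibliography}{99}

\bibitem{ak} A. Ashikhmin, E. Knill, Nonbinary quantum stabilizer codes, {\it IEEE Trans. Inform. Theory} 47 (2001), 3065--3072.

\bibitem{alt} A. Ashikhmin, S. Litsyn, M. A. Tsfasman, Asymptotically good quantum codes, {\it Phys. Rev. A} 63 (2001), 032311.

\bibitem{bdh} T. Brun, I. Devetak, M.-H. Hsieh, Correcting quantum errors with entanglement, {\it Science} 314 (2006), 436--439.

\bibitem{crss97} A. R. Calderbank, E. M. Rains, P. W. Shor, N. J. A. Sloane, Quantum error correction and orthogonal geometry, {\it Phys. Rev. Lett.} 78 (1997), 405--408.

\bibitem{crss98} A. R. Calderbank, E. M. Rains, P. W. Shor, N. J. A. Sloane, Quantum error correction via codes over GF(4), {\it IEEE Trans. Inform. Theory} 44 (1998), 1369--1387.

\bibitem{cs} A. R. Calderbank, P. W. Shor, Good quantum error-correcting codes exist, {\it Phys. Rev. A} 54 (1996), 1098--1105.

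\bibitem{clx} H. Chen, S. Ling, C. Xing, Asymptotically good quantum codes exceeding the Ashikhmin--Litsyn--Tsfasman bound, {\it IEEE Trans. Inform. Theory} 47 (2001), 2055--2058.

\bibitem{cel} G. Cohen, S. Encheva, S. Litsyn, On binary constructions of quantum codes, {\it IEEE Trans. Inform. Theory} 45 (1999), 2495--2498.

\bibitem{fujita} H. Fujita, Several classes of concatenated quantum codes: constructions and bounds, arXiv:quant-ph/0608063.

\bibitem{ghr} C. Galindo, F. Hernando, D. Ruano, New quantum codes from evaluation and matrix-product codes, {\it Finite Fields Appl.} 36 (2015), 98--120.

\bibitem{gs} A. Garcia, H. Stichtenoth, On the asymptotic behaviour of some towers of function fields over finite fields, {\it J. Number Theory} 61 (1996), 248--273.

\bibitem{gsz} M. Grassl, P. W. Shor, B. Zeng, Generalized concatenation for quantum codes, in {\it Proc. IEEE Int. Symp. Inform. Theory}, 2009.

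\bibitem{ham} M. Hamada, Concatenated quantum codes constructible in polynomial time: efficient decoding and error correction, {\it IEEE Trans. Inform. Theory} 54 (2008), 5689--5704.

\bibitem{ht} C. R. P. Hartmann, K. K. Tzeng, Generalizations of the BCH bound, {\it Inform. Control} 20 (1972), 489--498.

\bibitem{hlp} T. H{\o}holdt, J. H. van Lint, R. Pellikaan, Algebraic geometry codes, in {\it Handbook of Coding Theory}, Elsevier, 1998, 871--961.

\bibitem{kt} G. L. Katsman, M. A. Tsfasman, A remark on algebraic geometric codes, {\it Contemp. Math.} 93 (1989), 197--199.

\bibitem{kkks} A. Ketkar, A. Klappenecker, S. Kumar, P. K. Sarvepalli, Nonbinary stabilizer codes over finite fields, {\it IEEE Trans. Inform. Theory} 52 (2006), 4892--4914.

\bibitem{lb} C.-Y. Lai, T. A. Brun, Entanglement-assisted quantum error-correcting codes with imperfect ebits, {\it Phys. Rev. A} 86 (2012), 032319.

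\bibitem{mat} R. Matsumoto, Algebraic geometric construction of a quantum stabilizer code, arXiv:quant-ph/0107129.

\bibitem{sk} P. Sarvepalli, A. Klappenecker, Degenerate quantum codes and the quantum Hamming bound, {\it Phys. Rev. A} 81 (2010), 032318.

\bibitem{shum} K. W. Shum, I. Aleshnikov, P. V. Kumar, H. Stichtenoth, V. Deolalikar, A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert--Varshamov bound, {\it IEEE Trans. Inform. Theory} 47 (2001), 2225--2241.

\bibitem{steane96} A. M. Steane, Error correcting codes in quantum theory, {\it Phys. Rev. Lett.} 77 (1996), 793--797.

\bibitem{steane99} A. M. Steane, Enlargement of Calderbank--Shor--Steane quantum codes, {\it IEEE Trans. Inform. Theory} 45 (1999), 2492--2495.

\bibitem{wirtz} M. Wirtz, On the parameters of Goppa codes, {\it IEEE Trans. Inform. Theory} 34 (1988), 1341--1343.

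\bibitem{yz} C. Yuan, R. Zhu, Constructing binary linear codes beyond the Gilbert--Varshamov bound in subexponential time, arXiv:2612.33935.

\end{thebibliography}

\end{document}
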